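\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}
\newtheorem{cons}{Construction}[section]
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}[section]
\newcommand{\C}{\mathscr{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Multigroup Decodable Distributed Differential Space-Time Codes: Existence, Maximum Rate and Optimal Coding Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rajan and Rajan constructed four-group decodable, fully diverse Distributed Differential Space-Time Codes (DDSTCs) for a power of two number of relays. They left open other numbers of relays, more than four groups, and the optimization of the coding gain. We determine exactly the numbers of relays $R$, delays $T$ and numbers of groups $g$ for which such a code exists. For $T=R$ we determine the maximum rate for every $R$ and $g$. For four groups of $N$ points each and every even $R=T$, the best normalized minimum determinant is shown to be of order $N^{-1/(1+\lfloor R/32\rfloor)}$. Rate one codes, which include those of Rajan and Rajan, attain only the order $N^{-1}$, and we find their optimal constant. The optimal order is also found for every $g$ when $R$ is a sufficiently large power of two. All the constructions are explicit.
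\end{abstract}

\begin{IEEEkeywords}
Clifford algebra, coding gain, cooperative diversity, low decoding complexity, space-time coding.
\end{IEEEkeywords}

\section{Introduction}
\label{sec1}

\IEEEPARstart{S}{uppose} that a source reaches its destination through $R$ amplify and forward relays and that no node knows any fading gain. In the protocol of Jing and Hassibi \cite{JiH}, each relay forwards one column of a space-time codeword. Kiran and Rajan \cite{KiR}, Oggier and Hassibi \cite{OgH} and Jing and Jafarkhani \cite{JiJ} made this protocol differential. The price is that every codeword must commute with the operations performed at the relays. Rajan and Rajan \cite{RaR} allowed scaled unitary codewords and posed the problem of designing such codes, called DDSTCs, so that they can be decoded in $g$ independent groups. They obtained fully diverse rate one codes with $g=4$ for $R=2^\lambda$. They noted that it was unclear whether suitable relay matrices exist for $g>4$, and they left the coding gain unoptimized. Later work gave four-group decodable codes for asynchronous networks \cite{RaR2}, Cayley codes for any $R$ \cite{OgL}, and two-group decodable codes for even $R$ \cite{AbA}. In the coherent setting, where no commutation is required, four-group decodable distributed codes are known for all $R$ \cite{RaR2}. For collocated antennas, $g$-group decodable codes of rate above one are known for every $g$ \cite{NaR}, and the number of groups is bounded in \cite{BMS}. We know of no earlier fully diverse DDSTC with more than four groups, and of no earlier proof of optimality for the rate or coding gain of a multigroup decodable DDSTC.

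For $g\ge2$ put
\begin{equation}
\label{eq_rho}
d_g=2^{\lfloor (g-1)/2\rfloor},\qquad
\rho_g=\begin{cases}2^{g-3}&\text{if }4\mid g,\\ 2^{g-2}&\text{otherwise.}\end{cases}
\end{equation}
The contributions of this paper are the following.
\begin{itemize}
\item A fully diverse $g$-group decodable DDSTC with $R$ relays and delay $T$ exists if and only if $d_g\mid T$ and $R\le\min\{T,T^2/\rho_g\}$ (Theorem \ref{thm_exist}). Thus eight relays already support five groups with $T=R$, and $g$ can grow like $\log_2R$.
\item For $T=R$, the maximum number of real symbols is $g\lfloor R/\rho_g\rfloor$, except that it is $(g+1)\lfloor R/\rho_g\rfloor$ when $g\equiv3\pmod 4$ (Theorem \ref{thm_rate}). In particular, rate one is impossible for $g>4$.
\item For $T=R$ and $N$ points per group, the best normalized minimum determinant is of order $N^{-1/(1+\lfloor R/\rho_{2g}\rfloor)}$. This is proved for all even $R$ when $g=2$ or $4$, and for all large multiples of $\rho_{2g}$ when $g$ is arbitrary (Theorem \ref{thm_gain}).
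\item For rate one codes with four groups the optimum is $(\sqrt3/2+o(1))\,2^{R/2}/N$ (Theorem \ref{thm_rateone}). The signal sets of \cite{RaR} give at most $(\sqrt3/2+o(1))\,R/N$. For $R\ge32$, no rate one code has the optimal order.
\end{itemize}
The upper bounds apply to arbitrary weight matrices and arbitrary signal sets.

\subsection{Organization of the paper}
Sections \ref{sec2} and \ref{sec3} give the model and the design problem. Section \ref{sec4} constructs the designs, signal sets and relay matrices. Section \ref{sec5} proves their optimality, and Section \ref{sec6} lists what remains open. The algebra behind the upper bounds is developed in Appendix \ref{app1}, and the upper bound on the coding gain is proved in Appendix \ref{app2}.

\subsection{Notation}
We write $X^*$ for the entrywise conjugate, $X^H$ for the conjugate transpose and $\|X\|$ for the operator norm. We write $X\perp Y$ if $X^HY+Y^HX=0$. Spans and dimensions of spaces of matrices are taken over $\mathbb R$. We put $e(x)=e^{2\pi ix}$. The letter $\kappa$ denotes positive constants, not always the same, that depend only on $R$ and $g$.

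\section{System model}
\label{sec2}

We use the model of \cite{RaR}. In each cycle the source broadcasts a vector $s\in\mathbb C^T$. Relay $j$ applies to what it receives a map $J_j$ of the form $s\mapsto A_js$ or $s\mapsto A_js^*$, with $A_j$ unitary. We call these \emph{relay maps}. Up to a known scalar, the destination observes $[\,J_1s\ \cdots\ J_Rs\,]\,\mathbf h$ plus noise, where $\mathbf h\in\mathbb C^R$ is unknown.

The source starts from a vector $s_0$ and sends $s_t=U_ts_{t-1}/a_{t-1}$ in cycle $t$. Here $U_t$ is a codeword, $U_t^HU_t=a_t^2I$ and $a_0=1$. If all the $J_j$ commute with $U_t$ and the channel does not change, consecutive observations satisfy $y_t=U_ty_{t-1}/a_{t-1}+\text{noise}$. The destination therefore minimizes $\|y_t-Uy_{t-1}/a_{t-1}\|^2$ over the codewords $U$.

\section{Problem Statement}
\label{sec3}

\begin{defn}
\label{defn1}
Let $g\ge2$, and let $\C_0,\dots,\C_{g-1}$ be finite sets of complex $T\times T$ matrices, each with at least two elements. Let $V_k$ be the span of $\C_k$. The codebook $\C=\C_0+\dots+\C_{g-1}$ is an \emph{$(R,T,g)$ code} if the following hold.
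\begin{enumerate}
\item $X\perp Y$ whenever $X\in V_k$, $Y\in V_l$ and $k\ne l$.
\item Each $U\in\C$ satisfies $U^HU=a(U)^2I$ with $a(U)>0$, and the mean of $a(U)^2$ over $\C$ is $1$.
\item There are relay maps $J_1,\dots,J_R$ that commute with every element of every $V_k$.
\item There is a vector $s_0$ for which $J_1s_0,\dots,J_Rs_0$ are orthonormal.
\item The code is fully diverse, that is, $\zeta(\C):=\min_{U\ne U'\in\C}|\det(U-U')|^{1/T}>0$.
\end{enumerate}
Its number of real symbols is $K=\sum_k\dim V_k$, and its rate is $K/2T$.
\end{defn}

These are the requirements of \cite{RaR}, whose coding gain is $\zeta^{2T}$. Condition 1 splits the decoding metric into $g$ separate metrics. Condition 3 is equivalent to commutation with the codewords under the usual convention that the weight matrices form a basis of the span of $\C$ \cite{RaR2}. Unlike \cite{RaR}, we allow the $V_k$ to have different dimensions, but we also give the answers for equal dimensions.

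The problem is to find the possible triples $(R,T,g)$, the largest $K$ and the largest $\zeta$. The decoding effort is governed by the largest $|\C_k|$. As in \cite{RaR,RaR2}, we therefore take groups of equal cardinality when comparing coding gains. Let $\zeta^\star(R,g,N)$ be the supremum of $\zeta(\C)$ over all $(R,R,g)$ codes with $|\C_k|=N$ for every $k$.

We record some consequences of the definition. The $V_k$ are orthogonal for the form $\operatorname{Re}\tr(X^HY)$, so their sum is direct. For $X_k\in V_k$ we have $(\sum X_k)^H(\sum X_k)=\sum X_k^HX_k$. Applying this to differences of codewords gives
\begin{equation}
\label{eq_zeta}
\zeta(\C)=\min_k\ \min_{X\ne X'\in\C_k}|\det(X-X')|^{1/T}.
\end{equation}
Applying it to codewords that differ in one group shows that $X^HX-X'^HX'$ is scalar for $X,X'\in\C_k$. Let $t(X)\ge0$ be the least eigenvalue of $X^HX$. Then there is a singular positive semidefinite matrix $C_k$ with
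\begin{equation}
\label{eq_t}
X^HX=t(X)I+C_k\qquad(X\in\C_k).
\end{equation}
The power constraint gives
\begin{equation}
\label{eq_power}
\sum_k\operatorname*{mean}_{X\in\C_k}t(X)\le1,\qquad \operatorname*{mean}_{X\in\C_k}\|X\|^2\le1 .
\end{equation}

\section{Explicit construction of DDSTCs}
\label{sec4}

\subsection{Construction of linear designs}
\label{sub_design}

We use the following classical fact, which underlies square orthogonal designs \cite{TiH}. There are $2a$ pairwise anticommuting skew-Hermitian unitary matrices $\Gamma_1,\dots,\Gamma_{2a}$ of size $2^a$. Every family of $2a$ such matrices, of any size, is unitarily equivalent to a direct sum of copies of this one.

Given $h\ge2$, take $a=\lfloor(h-1)/2\rfloor$ and $\Gamma_0=I$. If $h$ is even, add the matrix $\Gamma_{h-1}=\Gamma_1\cdots\Gamma_{2a}$ when $4\mid h$, and $\Gamma_{h-1}=i\Gamma_1\cdots\Gamma_{2a}$ otherwise. It is skew-Hermitian and unitary, and it anticommutes with $\Gamma_1,\dots,\Gamma_{2a}$. We obtain $h$ matrices of size $d_h$ such that
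\begin{equation}
\label{eq_od}
\Big(\sum_jx_j\Gamma_j\Big)^H\Big(\sum_jx_j\Gamma_j\Big)=\Big(\sum_jx_j^2\Big)I\qquad(x\in\mathbb R^h).
\end{equation}
A \emph{block of type $h$ and size $d_hm$} is the space of complex $d_h\times m$ matrices, on which these $\Gamma_j$ act by left multiplication.

\begin{cons}
\label{cons_design}
Write $\mathbb C^T$ as an orthogonal sum of blocks of types $h_b\ge g$ and sizes $T_b$. In each block, give the $g$ groups disjoint nonempty subsets of $\{\Gamma_0,\dots,\Gamma_{h_b-1}\}$. Let $V_k$ consist of the block diagonal operators whose part in each block is a real combination of the matrices given there to group $k$.
\end{cons}

Condition 1 holds by \eqref{eq_od}. For $g=4$ and blocks of size two, this is the block diagonal Alamouti design used for coherent relaying in \cite{RaR2}.

\subsection{Construction of signal sets}

All our signal points have the form $ru$, where $r>0$ and $u\in V_k$ is unitary. A codeword $\sum_kr_ku_k$ is then scaled unitary, with $a^2=\sum_kr_k^2$. A common rescaling gives Condition 2.

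\begin{cons}
\label{cons_signal}
Choose unitary elements $u_1,\dots,u_q$ that span $V_k$, with repetitions allowed, and put $\C_k=\{\pm ju_j:1\le j\le q\}$.
\end{cons}

Such spanning sets exist, because changing the sign of one block of a unitary element and subtracting isolates that block. In every block, the difference of two distinct signal points is a nonzero real combination of the $\Gamma_j$. By \eqref{eq_zeta} and \eqref{eq_od}, the code is fully diverse. Since $\C_k=-\C_k$, the codebook spans $\bigoplus_kV_k$.

For a large coding gain we give each group two matrices per block, so that it can use a phase as well as a radius. The points are placed by means of a totally real number field, as in lattice constellations for fading channels \cite{BVRB}.

\begin{cons}
\label{cons_field}
Put $P=\rho_{2g}$ and write $R=(c+\beta)P$, with $c$ an integer and $0\le\beta<1$. Assume that $\beta=0$, or that $g=4$ and $R$ is even. Take $c$ blocks of type $2g$ and size $P$. If $\beta>0$, add one block of type $4$ and size $\beta P$.

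Let $\sigma_0,\dots,\sigma_c$ be the embeddings of a totally real number field of degree $c+1$, and let $\delta>0$. For each algebraic integer $x$ of the field with $0\le\delta\sigma_j(x)\le1$ for all $j$, put $r=1+\delta\sigma_0(x)$ and $\theta_b=\delta\sigma_b(x)$. The corresponding point of $\C_k$ is
$$
r(\cos\theta_b\,\Gamma_{2k}+\sin\theta_b\,\Gamma_{2k+1})\ \text{ in block }b=1,\dots,c,\qquad r\Gamma_k\ \text{ in the added block.}
$$
\end{cons}

\begin{prop}
\label{prop_field}
For all large $N$, Construction \ref{cons_field} gives $N$ points per group with $\zeta\ge\kappa N^{-1/(c+1)}$ after normalization.
\end{prop}
\begin{IEEEproof}
The algebraic integers form a full lattice in $\mathbb R^{c+1}$. Hence some $\delta\ge\kappa N^{-1/(c+1)}$ gives at least $N$ points, and we keep $N$ of them. Consider the points $X,X'$ belonging to $x\ne x'$, and put $y_j=|\sigma_j(x-x')|$. Then $\prod_jy_j\ge1$, since the product is the absolute norm of a nonzero algebraic integer. In block $b$, the difference $X-X'$ is a unitary matrix times
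$$
\Big((r-r')^2+4rr'\sin^2\tfrac{\theta_b-\theta_b'}2\Big)^{1/2}\ge\tfrac\delta2\max(y_0,y_b)\ge\tfrac\delta2\,y_0^{\lambda}y_b^{1-\lambda},
$$
where we choose $\lambda=(1-\beta)/(c+1)$. In the added block the multiplier is $\delta y_0$. Since $\beta+c\lambda=1-\lambda$, we get
$$
|\det(X-X')|^{1/P}\ge(\delta/2)^{c+\beta}\Big(\prod_{j=0}^cy_j\Big)^{1-\lambda}\ge(\delta/2)^{R/P}.
$$
Thus $\zeta\ge\delta/2$ before normalization. Normalization divides $\zeta$ by at most $2\sqrt g$.
\end{IEEEproof}

\subsection{Construction of relay matrices and initial vector}

The blocks may have different sizes, yet each relay has to act unitarily on all of them at once. We use products of circulant and diagonal matrices. This adapts the construction of unitary bases of multi-matrix algebras by Crann, Kribs and Pereira \cite{CKP}; see also \cite{BaB}.

\begin{thm}
\label{thm_relay}
In Construction \ref{cons_design}, suppose that either all or none of the types $h_b$ are congruent to $2$ modulo $4$. Then Conditions 3 and 4 can be met with $\sum_b\min\{T_b,\,T_b^2/\rho_{h_b}\}$ relays, whatever the signal sets.
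\end{thm}
\begin{IEEEproof}
Let block $b$ consist of the $d\times m_b$ matrices, where $d=d_{h_b}$. Choose $q_b\le\min(m_b,d)$ and a $d\times q_b$ matrix $E_b$ with orthonormal columns. Put $L=\sum_bq_bm_b$ and $o_b=\sum_{b'<b}q_{b'}m_{b'}$. Let $\Phi_b=(e(jx/m_b))_{0\le j,x<m_b}$, and let $\Psi_b$ consist of its first $q_b$ rows.

The initial vector $s_0$ has $L^{-1/2}E_b\Psi_b$ as its part in block $b$. For $1\le l\le L$, let $J_l$ multiply block $b$ on the right by the unitary matrix
$$
G_{l,b}=\Phi_b^{-1}\,\diag_j\!\Big(e\big(l(o_b+jm_b)/L\big)\Big)\,\Phi_b\,\diag_x\!\big(e(lx/L)\big).
$$
Right multiplications commute with the design. The $(j,x)$ entry of $\Psi_bG_{l,b}$ is that of $\Psi_b$ multiplied by $e(l\nu/L)$, where $\nu=o_b+jm_b+x$. As $(b,j,x)$ varies, $\nu$ runs once through $0,\dots,L-1$. All entries of $\Psi_b$ have modulus one, so
$$
(J_ls_0)^H(J_{l'}s_0)=\frac1L\sum_{\nu=0}^{L-1}e\big((l'-l)\nu/L\big)=\delta_{ll'}.
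$$

If all the types are $2$ modulo $4$, take $q_b=\min(m_b,d)$. Here $\rho_{h_b}=d^2$, so $q_bm_b=\min\{T_b,T_b^2/\rho_{h_b}\}$, as required.

Suppose that none of the types is $2$ modulo $4$, so that $\rho_{h_b}=d^2/2$. By the uniqueness statement in Subsection \ref{sub_design}, there is a unitary $A$ with $A\Gamma_j^*=\Gamma_jA$ for $j\le2a$. The relation extends to $\Gamma_{h_b-1}=\Gamma_1\cdots\Gamma_{2a}$ when $4\mid h_b$. Thus the map $v\mapsto Av^*$ commutes with all the $\Gamma_j$. It anticommutes with the Hermitian involution $i\Gamma_1$, so it exchanges the two eigenspaces of $i\Gamma_1$, each of dimension $d/2$.

Take $q_b=\min(m_b,d/2)$, and take the columns of $E_b$ in the $+1$ eigenspace. Let $\tau$ apply $v\mapsto Av^*$ to every column of every block, and put $J_{L+l}=\tau J_l$. These are relay maps commuting with the design. The vectors $J_{L+l}s_0$ are orthonormal. Their columns lie in the $-1$ eigenspaces, so they are orthogonal to the first $L$ vectors. Finally, $2q_bm_b=\min\{T_b,T_b^2/\rho_{h_b}\}$.
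\end{IEEEproof}

\begin{eg}
Take one block of type $5$ and size $8$. The state is a $4\times2$ matrix $s$, and the codewords act by $s\mapsto(\sum_{k=0}^4x_k\Gamma_k)s$. Four relays apply $s\mapsto sG_l$ and four apply $s\mapsto As^*G_l^*$. This is an $(8,8,5)$ code in which every real symbol is decoded separately.
\end{eg}

\section{Optimality of the proposed codes}
\label{sec5}

Given an $(R,T,g)$ code, let $\A$ be the real algebra of all complex $T\times T$ matrices that commute with $J_1,\dots,J_R$. It contains every $V_k$. It is closed under $X\mapsto X^H$, because the $J_j$ are unitary or antiunitary. If $T=R$ and $X\in\A$ annihilates $s_0$, then $X$ annihilates the basis $J_1s_0,\dots,J_Rs_0$. Hence
\begin{equation}
\label{eq_dim}
X\mapsto Xs_0\text{ is injective on }\A,\quad\text{and}\quad\dim\A\le2R\qquad(T=R).
\end{equation}
By full diversity, each $V_k$ contains an invertible matrix $D_k$. We apply Lemma \ref{lem_cliff} of Appendix \ref{app1} to $D_0,\dots,D_{g-1}$. In this section $\Gamma_j$, $Z$, $W$, $z$, $w$, $z^+$ and $w^-$ have the meaning given in that lemma, and $n=g-1$.

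\subsection{Existence}

\begin{thm}
\label{thm_exist}
An $(R,T,g)$ code exists if and only if $d_g\mid T$ and $R\le\min\{T,\,T^2/\rho_g\}$.
\end{thm}
\begin{IEEEproof}
For sufficiency, use one block of type $g$ and size $T$, Construction \ref{cons_signal} and Theorem \ref{thm_relay}. Discard any surplus relays.

Conversely, Condition 4 gives $R\le T$, and the existence of $\Gamma_1,\dots,\Gamma_n$ gives $d_g\mid T$. Let $\mathcal B$ be the space of real linear maps on $\mathbb C^T$ that commute with every $\Gamma_j$. It contains the $2R$ maps $J_j$ and $iJ_j$. They are linearly independent over $\mathbb R$, since their values at $s_0$ are. So $2R\le\dim\mathcal B$.

For $S\subseteq\{1,\dots,n\}$, let $\Gamma_S$ be the ordered product of the $\Gamma_j$ with $j\in S$. The map $Y\mapsto2^{-n}\sum_S\Gamma_SY\Gamma_S^{-1}$ projects the space of all real linear maps onto $\mathcal B$. Taking its trace gives
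$$
\dim\mathcal B=2^{-n}\sum_S(\tr_{\mathbb R}\Gamma_S)^2,
$$
where $\tr_{\mathbb R}$ is the trace on $\mathbb R^{2T}$. A nonempty product anticommutes with some $\Gamma_j$, and so has trace zero, unless it is the full product and $n$ is odd. For $n\equiv1\pmod4$ the full product is skew-Hermitian, so its real trace is also zero. The sum is therefore at most $4T^2$ if $4\nmid g$, and at most $8T^2$ if $4\mid g$. In both cases $\dim\mathcal B\le2T^2/\rho_g$.
\end{IEEEproof}

\subsection{Maximum rate}

By Theorem \ref{thm_exist}, an $(R,R,g)$ code exists exactly when $d_g\mid R$ and $R\ge\rho_g$.

\begin{thm}
\label{thm_rate}
Let $d_g\mid R$ and $c=\lfloor R/\rho_g\rfloor\ge1$. The largest $K$ of an $(R,R,g)$ code is
$$
K_{\max}=\begin{cases}(g+1)c&\text{if }g\equiv3\pmod4,\\ gc&\text{otherwise.}\end{cases}
$$
If the $V_k$ must have equal dimensions, the first value becomes $g(c+\lfloor c/g\rfloor)$ and the second is unchanged.
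\end{thm}
\begin{IEEEproof}
Write $R$ as a sum of $c$ multiples of $d_g$, each at least $\rho_g$, and take blocks of these sizes. For $g\not\equiv3\pmod4$, use type $g$ and give $\Gamma_k$ to group $k$. For $g\equiv3\pmod4$ we have $d_{g+1}=d_g$ and $\rho_{g+1}=\rho_g$, so we may use type $g+1$. Each block then has a spare matrix, which can be given to any group or left unused. Construction \ref{cons_signal} and Theorem \ref{thm_relay} give all the stated values.

For the converse, it suffices to prove $K\le K_{\max}$, since equal dimensions force $g\mid K$. For $g=2$ this follows from \eqref{eq_dim}. Let $g\ge3$, and number the groups so that $V_0$ has the least dimension. Lemma \ref{lem_cliff}(b) gives $K-\dim V_0\le(g-1)z^++w^-$. As $\dim V_0\le K/g$, it follows that
\begin{equation}
\label{eq_K}
K\le gz^++\frac g{g-1}\,w^-.
\end{equation}
Lemma \ref{lem_cliff}(a) and \eqref{eq_dim} give $z+w\le2R/2^{g-2}$. We now use Lemma \ref{lem_cliff}(d) and the fact that dimensions are integers.
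\begin{itemize}
\item If $g\equiv0\pmod4$, then $z+w\le c$, and \eqref{eq_K} gives $K\le g(z+w)\le gc$.
\item If $g\equiv1\pmod4$, then $z=w\le c$ and $z^++w^-=z$. So $K\le gz\le gc$.
\item If $g\equiv2\pmod4$, then $z^+=z/2$ and $w$ is even. So $K\le g(z+w)/2\le gc$.
\item If $g\equiv3\pmod4$, then $z=w\le c$. By Lemma \ref{lem_cliff}(b), every $V_kD_0^{-1}$ lies in $Z+\Gamma_1Z+\dots+\Gamma_nZ+W$. So $K\le gz+w\le(g+1)c$.
\end{itemize}
\end{IEEEproof}

The first values are listed below. The last row is the maximum rate when $\rho_g\mid R$.
$$
\begin{array}{l|ccccccccc}
g&2&3&4&5&6&7&8&9&10\\ \hline
R\text{ must be a multiple of}&1&2&2&4&4&8&8&16&16\\
\text{least }R=T&1&2&2&8&16&32&32&128&256\\
\text{maximum rate}&1&1&1&5/16&3/16&1/8&1/8&9/256&5/256
\end{array}
$$

\subsection{Optimal coding gain}

\begin{thm}
\label{thm_gain}
Put $P=\rho_{2g}$. Suppose that either
\begin{enumerate}
\item[(a)] $g\in\{2,4\}$ and $R$ is even, or
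\item[(b)] $g\ge2$ is arbitrary, $P\mid R$ and $R\ge2g^2P^2$.
\end{enumerate}
Then, as $N\to\infty$,
$$
\zeta^\star(R,g,N)=\Theta\big(N^{-1/(1+\lfloor R/P\rfloor)}\big),
$$
and Construction \ref{cons_field} attains this order. For $g=4$ we have $P=32$.
\end{thm}
\begin{IEEEproof}
The blocks of Construction \ref{cons_field} either all have type $2g$ or have types $8$ and $4$, and each satisfies $T_b\ge\rho_{h_b}$. Theorem \ref{thm_relay} therefore supplies $R$ relays, and Proposition \ref{prop_field} gives the lower bound. The upper bound is proved in Appendix \ref{app2}.
\end{IEEEproof}

Next we optimize the signal sets for the rate one designs with four groups. These include the design of \cite{RaR}.

\begin{thm}
\label{thm_rateone}
Fix an even $R$. Every $(R,R,4)$ code with $K=2R$ and $N$ points per group satisfies
$$
\zeta\le\Big(\frac{\sqrt3}2+o(1)\Big)\frac{2^{R/2}}N\qquad(N\to\infty).
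$$
The spaces $V_0,\dots,V_3$ of any $(R,R,4)$ code with $K=2R$ contain signal sets that attain this bound.
\end{thm}
\begin{IEEEproof}
Put $c=R/2$. We have $z+w\le c$, so $K=4c$ in \eqref{eq_K} forces $w=0$ and $z^+=z=c$. An algebra of Hermitian matrices is commutative. Hence $Z$ is spanned by $c$ orthogonal projections $p_b$ with sum $I$. Each $p_b$ has even rank, since $\Gamma_1$ and $\Gamma_2$ anticommute on its range. So each has rank two.

By Lemma \ref{lem_cliff}(a), $\A=Z\oplus\Gamma_1Z\oplus\Gamma_2Z\oplus\Gamma_3Z$. On the range of each $p_b$, the matrix $D_0$ is therefore a nonzero multiple of a unitary matrix. Lemma \ref{lem_cliff}(b) and a count of dimensions give $V_k=\Gamma_kZD_0$, where $\Gamma_0=I$. Consequently
$$
V_k=\big\{\diag(x_1U_{k,1},\dots,x_cU_{k,c}):x\in\mathbb R^c\big\}
$$
for fixed $2\times2$ unitary matrices $U_{k,b}$. In these coordinates, $|\det(X-X')|^{1/R}=\prod_b|x_b-x_b'|^{1/c}$.

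By \eqref{eq_t}, the points of $\C_k$ satisfy $x_b^2=t+\gamma_b$ with constants $\gamma_b\ge0$. Divide them into $m=2^c$ classes according to the signs of their coordinates, counting zero as positive. For two points of one class,
$$
|x_b-x_b'|=\big|\sqrt{t+\gamma_b}-\sqrt{t'+\gamma_b}\big|\le|\sqrt t-\sqrt{t'}|,
$$
so $|\sqrt t-\sqrt{t'}|\ge\zeta$. List all $N$ values of $\sqrt t$ in nondecreasing order, starting from index $0$. The value with index $j$ is at least $\zeta\lfloor j/m\rfloor$. Hence the mean of $t$ over $\C_k$ is at least $(1-o(1))\zeta^2N^2/(3m^2)$. Summing over the four groups and using \eqref{eq_power}, we obtain
\begin{equation}
\label{eq_rays}
\zeta\le(\sqrt3/2+o(1))\,m/N .
\end{equation}

To attain the bound, let $\varepsilon_0,\varepsilon_1,\dots$ run periodically through the $2^c$ sign vectors. In each group take the points $r_j\varepsilon_j$ for $0\le j<N$, where $r_j=\delta(2^{c^2}+j2^{-c})$. They give scaled unitary codewords. Two points with the same signs differ by at least $\delta$ in every coordinate. Two points with different signs differ by at least $2^{c^2}\delta$ in some coordinate and by at least $2^{-c}\delta$ in all the others. In both cases $\prod_b|x_b-x_b'|\ge\delta^c$, so $\zeta\ge\delta$. The power constraint gives $\delta=(\sqrt3/2+o(1))2^c/N$.
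\end{IEEEproof}

\begin{eg}
In each group, the signal points of \cite{RaR} are positive multiples of only $R$ fixed unitary matrices. The counting argument above applies with these $R$ rays as the classes, and gives \eqref{eq_rays} with $m=R$. Keeping the design of \cite{RaR} and changing only the signal sets thus multiplies $\zeta$ asymptotically by at least $2^{R/2}/R$. This factor is $2$ for eight relays and $16$ for sixteen relays. For $R=32$ and $R=64$, Construction \ref{cons_field} replaces the order $N^{-1}$ by $N^{-1/2}$ and $N^{-1/3}$. The number of codewords and the size $N$ of each decoding search stay the same.
\end{eg}

\section{Discussion}
\label{sec6}

The design problem of \cite{RaR} asks for both a large $K$ and a large coding gain. Theorems \ref{thm_gain} and \ref{thm_rateone} show that, for four groups and $R\ge32$, these aims conflict. In a rate one design the scaled unitary condition leaves each group only one continuous parameter. The optimal codes use about $R/4$ real symbols instead of $2R$, but each group has $1+\lfloor R/32\rfloor$ continuous parameters.

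The existence question is settled for all parameters, and the maximum rate is settled for $T=R$. The following are not settled here.
\begin{enumerate}
\item We have not determined the maximum $K$ for $T>R$, where \eqref{eq_dim} is not available.
\item We have not determined the order of $\zeta^\star$ outside the two cases of Theorem \ref{thm_gain}, nor the leading constant in that theorem.
\item The results on coding gain are asymptotic in $N$. In particular, the signal sets in Theorem \ref{thm_rateone} approach the bound only for very large $N$. We make no claim about the best small constellations or about error rates at moderate signal to noise ratios.
\end{enumerate}

\appendices
\section{The Clifford structure of a multigroup decodable code}
\label{app1}

In this appendix $\A$ is any real algebra of complex $T\times T$ matrices that contains $I$ and is closed under $X\mapsto X^H$. Such an algebra is semisimple and contains the inverses of its invertible elements. The first step below, the passage to anticommuting skew-Hermitian matrices, is standard; see for example \cite{BMS}.

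\begin{lem}
\label{lem_cliff}
Let $n\ge1$, and let $D_0,\dots,D_n\in\A$ be invertible, with $D_j\perp D_k$ for $j\ne k$. Then $\A$ contains pairwise anticommuting skew-Hermitian unitary matrices $\Gamma_1,\dots,\Gamma_n$ with the properties below. Let $Z$ (respectively $W$) be the space of elements of $\A$ that commute (respectively anticommute) with every $\Gamma_j$. Let $Z^+$ be the Hermitian part of $Z$ and $W^-$ the skew-Hermitian part of $W$. Denote the dimensions of $Z,W,Z^+,W^-$ by $z,w,z^+,w^-$.
\begin{enumerate}
\item[(a)] $\dim\A=2^{n-1}(z+w)$ and $w\le z$. If $n$ is even, then $w=z$.
\item[(b)] Let $X\in\A$ satisfy $X\perp D_j$ for all $j\ne k$. If $k\ge1$, then $XD_0^{-1}\in\Gamma_kZ^++W^-$. If $k=0$, then $XD_0^{-1}\in Z+W$.
\item[(c)] If $X\in\A$ satisfies $X\perp D_j$ for all $j$, then $XD_0^{-1}\in W^-$.
\item[(d)] If $n\equiv0\pmod4$, then $w^-=z-z^+$. If $n\equiv1\pmod4$, then $z^+=z/2$ and $w$ is even. If $n\equiv3\pmod4$, then $w^-=w/2$.
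\end{enumerate}
\end{lem}
\begin{IEEEproof}
Multiplying both matrices on the right by $D_0^{-1}$ preserves the relation $\perp$. Hence the matrices $E_j=D_jD_0^{-1}$, $j\ge1$, are skew-Hermitian and anticommute pairwise. The positive matrix $P_j=(-E_j^2)^{1/2}$ is a real polynomial in $E_j^2$, so it commutes with every $E_k$. Put $\Gamma_j=E_jP_j^{-1}$. These matrices are skew-Hermitian and unitary, and they anticommute pairwise. Each $\Gamma_j$ is an odd real polynomial in $E_j$, so whatever anticommutes with $E_j$ also anticommutes with $\Gamma_j$. Put $\omega=\Gamma_1\cdots\Gamma_n$. Then $\omega^H=(-1)^{n(n+1)/2}\omega$.

(a) The conjugations by the $\Gamma_j$ are commuting involutions of $\A$. They split $\A$ into joint eigenspaces indexed by sign vectors, with $Z$ at $(+,\dots,+)$ and $W$ at $(-,\dots,-)$. Left multiplication by $\Gamma_j$ is a bijection between eigenspaces that changes all signs except the $j$th. For even $n$ these changes act transitively on the sign vectors. For odd $n$ they have two orbits of size $2^{n-1}$, one containing $Z$ and the other $W$. This gives the dimension formula, and $w=z$ for even $n$.

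For odd $n$, the number $z-w$ is the trace of conjugation by $\omega$ on the semisimple algebra $Z\oplus W$. The complexification of this algebra is a sum of full matrix algebras. If $\omega$ has components $\omega_\alpha$ in them, the trace equals $\sum_\alpha\tr(\omega_\alpha)\tr(\omega_\alpha^{-1})$. Since $\omega^4=I$, this is $\sum_\alpha|\tr\omega_\alpha|^2\ge0$.

(b), (c) Put $Y=XD_0^{-1}$. If $X\perp D_0$, then $Y$ is skew-Hermitian. If in addition $X\perp D_j$, then $Y$ anticommutes with $E_j$ and hence with $\Gamma_j$. This proves (c).

For (b) with $k\ge1$, write $Y=Y'+Y''$, where $Y'$ commutes and $Y''$ anticommutes with $\Gamma_k$. Both are skew-Hermitian and anticommute with the other $\Gamma_j$. So $Y''\in W^-$ and $\Gamma_k^{-1}Y'\in Z^+$.

For $k=0$, we have $Y^H=E_jYE_j^{-1}$ for all $j\ge1$. Thus $Y$ commutes with $E_j^{-1}E_l=-\Gamma_j\Gamma_lP_j^{-1}P_l$. For $j\ne l$ this matrix is skew-Hermitian and invertible, so its unitary polar factor $-\Gamma_j\Gamma_l$ is a polynomial in it. Hence $Y$ commutes with every $\Gamma_j\Gamma_l$. It therefore has nonzero components only in eigenspaces whose signs are all equal, that is, in $Z$ and $W$.

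(d) The matrix $\omega$ commutes with $Z$. If $n\equiv0\pmod4$, then $\omega$ is Hermitian and $W=\omega Z$, so $W^-$ is $\omega$ times the skew-Hermitian part of $Z$. If $n\equiv1\pmod4$, then $\omega\in Z$ is skew-Hermitian and $\omega^2=-I$. Multiplication by $\omega$ exchanges the Hermitian and skew-Hermitian parts of $Z$, and it is a complex structure on $W$. If $n\equiv3\pmod4$, then $\omega\in Z$ is Hermitian and anticommutes with $W$. Multiplication by $\omega$ then exchanges the Hermitian and skew-Hermitian parts of $W$.
\end{IEEEproof}

\begin{lem}
\label{lem_perp}
Suppose that $\dim\A\le2T$ and that $h\ge2$ is even. Let $D_0,\dots,D_{h-1}\in\A$ be invertible, with $D_j\perp D_k$ for $j\ne k$. Then
$$
\dim\{X\in\A:X\perp D_j\text{ for all }j\}\le2T/\rho_{h+2}.
$$
\end{lem}
\begin{IEEEproof}
By Lemma \ref{lem_cliff}(c) the dimension is at most $w^-$, and by Lemma \ref{lem_cliff}(a) we have $w\le T/2^{h-2}$. If $h\equiv2\pmod4$, this bound equals $2T/\rho_{h+2}$. If $4\mid h$, then $w^-=w/2\le T/2^{h-1}=2T/\rho_{h+2}$.
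\end{IEEEproof}

\section{Proof of the upper bound in Theorem \ref{thm_gain}}
\label{app2}

The design may change with $N$, so the estimates must be uniform over all designs. We use the cellular form of the Yomdin--Gromov lemma, due to Binyamini and Novikov \cite{BiN}; for uniformity in families see also \cite[Remark 1.10]{NoZ}.

\begin{lem}[\cite{BiN}]
\label{lem_YG}
For every semialgebraic family of subsets of a fixed bounded cube in $\mathbb R^\ell$, there is a constant $\Lambda$ with the following property. Each member of the family is the union of the images of at most $\Lambda$ semialgebraic $C^1$ maps $\varphi=(\varphi_1,\dots,\varphi_\ell)$ such that:
\begin{enumerate}
\item the domain of $\varphi$ is a product of $\ell$ factors, each equal to $(0,1)$ or $\{0\}$;
\item $\varphi_j$ depends only on the first $j$ variables and is strictly increasing in the $j$th;
\item all first partial derivatives of $\varphi$ are at most $\Lambda$ in absolute value.
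\end{enumerate}
\end{lem}

Fix an $(R,R,g)$ code with $N$ points per group, and let $\A$ be as in Section \ref{sec5}. Decompose $\A$ into simple ideals $\A_b=p_b\A$, where the $p_b$ are central orthogonal projections of ranks $T_b$. Regard $\A_b$ as an algebra of operators on the range of $p_b$. By \eqref{eq_dim}, $\dim\A_b\le2T_b$.

Put $V_{k,b}=p_bV_k$. These spaces satisfy Condition 1 for each $b$, and each of them contains an invertible operator. With $X$ ranging over the invertible elements of $V_{k,b}$, define
\begin{align*}
n_{k,b}&=\max_X\ \dim\{Y\in V_{k,b}:Y\perp X\},\\
f_{k,b}&=\min_X\ \min\{T_b-\operatorname{rank}Y:Y\in V_{k,b},\ Y\perp X\}.
\end{align*}
For a set $S$ of indices $b$, put
$$
T_S=\sum_{b\in S}T_b,\qquad n_k=\sum_{b\in S}n_{k,b},\qquad f_k=\sum_{b\notin S}f_{k,b}.
$$

\begin{lem}
\label{lem_pack}
For every $k$ and $S$, and all $N\ge\kappa$, we have $\zeta^R\le\kappa N^{-(T_S+f_k)/(1+n_k)}$.
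\end{lem}
\begin{IEEEproof}
Put $p=\sum_{b\in S}p_b$ and $\hat V=\bigoplus_bV_{k,b}$. With $C_k$ as in \eqref{eq_t}, consider
$$
M=\big\{(t,\ pX,\ (I-p)X):X\in\hat V,\ X^HX=tI+C_k,\ t>0,\ \|X\|^2\le2\big\},
$$
with the real coordinates in the order shown. By \eqref{eq_power}, at least $N/2$ points of $\C_k$ have $\|X\|^2\le2$. At most one point has $t=0$, because all such points annihilate $\ker C_k\ne0$ and the code is fully diverse. So $M$ contains at least $N/2-1$ signal points.

Every $X$ occurring in $M$ is invertible. For fixed $t$, a tangent vector $Y$ at $p_bX$ to a manifold of possible values of $p_bX$ satisfies $Y\in V_{k,b}$ and $Y\perp p_bX$. These values thus form a semialgebraic set of dimension at most $n_{k,b}$. Hence the projection of $M$ to the coordinates $(t,pX)$ has dimension at most $1+n_k$.

Cover the unitary group by at most $\kappa$ balls of radius $1/2$. Split $M$ into pieces according to the ball containing the polar factor $X(tI+C_k)^{-1/2}$. If $X$ and $X''$ belong to one piece and have the same $t$, then $X+X''$ is invertible. As $\hat V$, $p$ and $C_k$ vary, the pieces lie in a bounded semialgebraic family that depends only on $R$. By Lemma \ref{lem_YG}, a single map $\varphi$ into one piece covers at least $N/\kappa$ signal points.

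Write its variables as $(u,v)$, where $u$ corresponds to the coordinates $(t,pX)$. These coordinates are an injective semialgebraic function of $u$ alone. So at most $1+n_k$ of the factors for $u$ are intervals. By the pigeonhole principle, two distinct signal points $X$ and $X'$ have parameters $(u,v)$ and $(u',v')$ with
$$
\|u-u'\|\le\epsilon:=\kappa N^{-1/(1+n_k)}.
$$
Let $X''$ be the matrix with parameters $(u,v')$. The domain of $\varphi$ is convex, so $\|X''-X'\|\le\kappa\epsilon$.

The matrices $X$ and $X''$ have the same $t$, and $p(X-X'')=0$. Since $X^HX=X''^HX''$, we have $X+X''\perp X-X''$, and $X+X''$ is invertible. For $b\notin S$, the definition of $f_{k,b}$ shows that $p_b(X-X'')$ has rank at most $T_b-f_{k,b}$. Thus $X-X''$ has rank at most $R-T_S-f_k$. It follows that at least $T_S+f_k$ singular values of $X-X'$ are at most $\kappa\epsilon$. The others are at most $2\sqrt2$. Multiplying the singular values proves the lemma.
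\end{IEEEproof}

\emph{Case (a).} Let $S$ contain every index. For each $b$, choose invertible $X_k\in V_{k,b}$ attaining $n_{k,b}$. The $g$ spaces $\{Y\in V_{k,b}:Y\perp X_k\}$ are independent. Each of their elements is $\perp$ to all of $X_0,\dots,X_{g-1}$. Lemma \ref{lem_perp} with $h=g$ gives $\sum_kn_{k,b}\le2T_b/\rho_{g+2}$. For $g=2$ and $g=4$ the right side equals $gT_b/P$. Summing over $b$, we find a group with $n_k\le\lfloor R/P\rfloor$. Lemma \ref{lem_pack} gives $\zeta\le\kappa N^{-1/(1+\lfloor R/P\rfloor)}$.

\emph{Case (b).} Let $S$ be the set of $b$ for which $f_{k,b}=0$ for all $k$. Put $B=R-T_S$ and $f=\frac1g\sum_kf_k$.

Fix $b\in S$ and two groups $k\ne l$. Choose invertible $X_k\in V_{k,b}$ and $X_l\in V_{l,b}$ attaining $n_{k,b}$ and $n_{l,b}$. From each of the other $g-2$ groups choose two invertible elements that are $\perp$ to each other, which is possible since $b\in S$. Lemma \ref{lem_perp}, applied to these $h=2g-2$ operators, gives $n_{k,b}+n_{l,b}\le2T_b/P$. Averaging over pairs and summing over $S$ gives
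\begin{equation}
\label{eq_good}
\frac1g\sum_kn_k\le\frac{R-B}P .
\end{equation}

Now fix $b\notin S$. The algebra $\A_b$ is a $q\times q$ matrix algebra over $\mathbb R$, $\mathbb C$ or the quaternions, and $q^2\le\dim\A_b\le2T_b$. Its identity is a sum of $q$ conjugate primitive idempotents, each of rank $T_b/q$. The orthogonal projection onto the kernel of a singular element of $\A_b$ is a nonzero idempotent of $\A_b$. That kernel therefore has complex dimension at least $T_b/q\ge\sqrt{T_b/2}$. Some $f_{k,b}$ is positive, so $T_b\le2(\sum_kf_{k,b})^2$. Summing over $b\notin S$ gives
\begin{equation}
\label{eq_bad}
B\le2g^2f^2 .
\end{equation}

The largest of several fractions is at least the sum of their numerators divided by the sum of their denominators. Hence \eqref{eq_good} gives
$$
\max_k\frac{T_S+f_k}{1+n_k}\ge\frac{R-B+f}{1+(R-B)/P}.
$$
The right side is at least $R/(1+R/P)$ exactly when $(R+P)f\ge PB$. If $f\ge P$, this holds because $B\le R$. If $f<P$, then \eqref{eq_bad} gives $PB\le2g^2P^2f\le Rf$, so it holds again. Lemma \ref{lem_pack} now gives $\zeta\le\kappa N^{-1/(1+R/P)}$, which completes the proof. \hfill$\blacksquare$

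\end{document}
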